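# An exact sum rule for oscillator populations under common noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Common noise concentrates the phases of an oscillator population, and a spread of natural frequencies limits this concentration. The resulting level of synchrony is known for sinusoidal phase response and Lorentzian frequencies, where the Ott–Antonsen reduction applies. We calculate it for any smooth phase response, any square-integrable frequency density and any noise strength. The order parameter is half the sum of the squared Kuramoto–Daido modes, which on the Ott–Antonsen manifold is the action variable of Braun et al. Its time integral counts how often oscillators overtake each other. This yields an exact expression for its long-time average through mean frequencies and Lyapunov exponents. For white noise the problem is thereby reduced to quadratures. For coloured noise and mean-field coupling the formula holds whenever the long-time rates exist. We also show that a population of small width $\gamma$ saturates at time $|\lambda|^{-1}\ln(1/\gamma)$.

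## Introduction

Oscillators can synchronize without interacting if they receive the same random signal [1,2]. A familiar instance is the reliable response of a neuron to a repeated noisy input [3]. For identical oscillators the effect is measured by a negative Lyapunov exponent $\lambda$. This exponent is a local quantity. A population with distributed frequencies does not stay close to synchrony, because its members keep slipping past one another.

Braun, Pikovsky, Matias and Colet [4] gave a global description based on the Watanabe–Strogatz and Ott–Antonsen (OA) reductions [5]. Their order parameter $J=\rho^2/[2(1-\rho^2)]$, where $\rho$ is the mean-field amplitude, grows first linearly and then exponentially. For Lorentzian frequencies of width $\gamma$ they estimated its saturation level in two limits and found $J\propto\gamma^{-1}$ in both.

Later work added coupling [6–8]. In particular, Pimenova et al. [7] found the stationary distribution of $J$ after averaging over fast rotations. These calculations need a sinusoidal response and Lorentzian frequencies. For general responses, the available theories follow phase differences in the averaged dynamics [9,10]. For Gaussian frequencies the level of synchrony has been studied by simulation [11].

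This letter removes both restrictions and uses no averaging. We extend $J$ to arbitrary phase distributions and prove that its long-time average is

$$
\boxed{\;\overline J=\frac{\pi}{2}\int g(\omega)\Big[\Lambda(\omega)\,g(\omega)+\Delta(\omega)\,(Hg)(\omega)\Big]\,d\omega\;}\tag{1}
$$

Here $g$ is the density of natural frequencies and $Hg(\omega)=\pi^{-1}\,\mathrm{p.v.}\!\int g(\omega')\,d\omega'/(\omega-\omega')$ is its Hilbert transform. The function $\Delta$ is the observed frequency minus the natural one. The function $\Lambda$ is the mean rate at which two identical oscillators merge, which equals $|\lambda|$ under complete synchronization.

Two mathematical precedents should be mentioned. Changes of a rotation number are known to be expressible through invariant measures, both for single circle maps [12] and for forced ones [13]. Our balance law is a finite-time relative of these formulas. For Möbius dynamics with Lorentzian frequencies, the relation between $J$ and $\lambda$ is a form of Kotani's identity from spectral theory [14], which rests on analyticity in $\omega$. No such analyticity is used here.

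## Global description of ensembles

We consider, in the thermodynamic limit, the Itô equations

$$
d\varphi=[\omega+a(\varphi,t)]\,dt+\sum_j b_j(\varphi)\,dW_j .\tag{2}
$$

The frequency density satisfies $\|g\|^2=\int g^2d\omega<\infty$. The finitely many independent Wiener processes $W_j$ are common to all oscillators, and the $b_j$ are smooth and $2\pi$-periodic. The common force $a$ is smooth and periodic in $\varphi$. It may be random, but it is non-anticipating, and its $C^3$ norm $L(t)$ satisfies $\sup_t\langle L(t)^2\rangle<\infty$.

The force $a$ can contain a Stratonovich drift, a coloured noise and a mean-field coupling. Thus (2) includes both models of [4], the driven oscillator and the Josephson junction:

$$
\dot\varphi=\omega-\sigma\xi(t)\sin\varphi,\qquad \dot\varphi=\omega+\sigma\xi(t)-\sin\varphi .\tag{3}
$$

Another example is *isotropic noise*, for which $a=0$ and the $b_j$ run over pairs $\sigma_n\cos n\varphi$, $\sigma_n\sin n\varphi$. A general phase response takes this form after averaging over fast rotations [9].

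The solutions $\varphi_\omega(t;y)$, which we take to be real-valued, form a flow of circle diffeomorphisms [15]. The initial phases $y\in[0,2\pi)$ have a bounded density $f_0$ and are independent of the frequencies and of the forcing. We write $E_0$ for the average over initial phases and $\langle\cdot\rangle$ for the full average. Constants $C$ do not depend on frequencies or on time.

Let $f_\omega(\varphi,t)$ be the phase density at frequency $\omega$, and let $p=\int g f_\omega\,d\omega$ be that of the whole population. With $Z_n=\int e^{in\varphi}p\,d\varphi$, we define

$$
J=\frac12\sum_{n\ge1}|Z_n|^2,\qquad\text{so that}\qquad 1+4J=2\pi\int_0^{2\pi}p^2\,d\varphi .\tag{4}
$$

On the OA manifold $|Z_n|=\rho^n$, and (4) is exactly the action of [4]. In general, $1+4J$ is the height at zero of the distribution of pairwise phase differences, relative to a flat distribution.

## Balance law

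Take two frequencies $\omega_1\ne\omega_2$ and put $\nu=\omega_1-\omega_2$. We compare the two flows by the usual decomposition [15]. Let $h_t(y)$ solve the ordinary differential equation

$$
\dot h=\frac{\nu}{\partial_y\varphi_{\omega_2}(t;h)},\qquad h_0=y .
$$

By the Itô–Wentzell formula, $\varphi_{\omega_2}(t;h_t(y))$ solves (2) with frequency $\omega_1$. It therefore equals $\varphi_{\omega_1}(t;y)$.

Extend $f_0$ periodically and let $U(y)=\int_0^yf_0$. The value of $f_{\omega_2}$ at the point $\varphi_{\omega_1}(t;y)$ is $f_0(h)/\partial_y\varphi_{\omega_2}(t;h)$. Hence

$$
\frac{d}{dt}E_0\,U(h_t(y))=\nu\int f_{\omega_1}f_{\omega_2}\,d\varphi .
$$

Now draw independent initial phases $y_1,y_2$ and set $\Theta(t)=\varphi_{\omega_1}(t;y_1)-\varphi_{\omega_2}(t;y_2)$. The flow preserves order, so $\lfloor\Theta/2\pi\rfloor=\lfloor(h_t(y_1)-y_2)/2\pi\rfloor$. The average of the latter over $y_2$ is $U(h_t(y_1))-1$. We obtain

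$$
\nu\int_0^T\!\!\int f_{\omega_1}f_{\omega_2}\,d\varphi\,dt=E_0\Big(\Big\lfloor\frac{\Theta(T)}{2\pi}\Big\rfloor-\Big\lfloor\frac{\Theta(0)}{2\pi}\Big\rfloor\Big).\tag{5}
$$

The right-hand side is the mean signed number of overtakings.

Write $\lfloor\theta/2\pi\rfloor=\theta/2\pi-\tfrac12+s(\theta)$, where $s$ is the odd periodic sawtooth equal to $\tfrac12-\theta/2\pi$ on $(0,2\pi)$. Exchanging $y_1$ and $y_2$ shows that $E_0s(\Theta(0))=0$. Let $X(\omega)=E_0[\varphi_\omega(T;y)-y]$ and $g_i=g(\omega_i)$. Integrating (5) over all pairs gives

$$
\int_0^T(1+4J)\,dt=\iint g_1g_2\,\frac{X(\omega_1)-X(\omega_2)+2\pi E_0\,s(\Theta(T))}{\omega_1-\omega_2}\,d\omega_1d\omega_2 .\tag{6}
$$

This holds for every $T$ and almost every realization of the noise. The sawtooth is bounded, so it might seem negligible for large $T$. However, the denominator is singular, and pairs with exponentially small detuning contribute a term proportional to $T$.

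## Dynamics close to synchrony

Let $\varphi_1,\varphi_2$ be solutions with detuning $\nu$, and let $d=\varphi_1-\varphi_2-2\pi n$ for a fixed integer $n$. Introduce the secant slopes $A=\int_0^1a'(\varphi_2+vd,t)\,dv$ and $B_j=\int_0^1b_j'(\varphi_2+vd)\,dv$. Then $d$ obeys a linear equation, whose solution is

$$
\begin{gathered}
d(t)=e^{R(t)}d(0)+\nu\int_0^te^{R(t)-R(t')}dt',\\
R(t)=\int_0^t\Big(A-\tfrac12\sum_jB_j^2\Big)dt'+\sum_j\int_0^tB_j\,dW_j .
\end{gathered}\tag{7}
$$

For coinciding solutions, $R$ reduces to $S(t)=\ln\partial_y\varphi_\omega(t;y)$.

We call $\omega$ **regular** if the following limits exist almost surely as $t\to\infty$:

$$
\frac{\varphi_\omega(t;y)}{t}\to\Omega,\qquad \frac{S(t)}{t}\to\lambda,\qquad -\frac1t\ln\operatorname{dist}\big(\varphi_\omega(t;y_1),\varphi_\omega(t;y_2)\big)\to\ell .\tag{8}
$$

The distance is taken on the circle, and the limits may be random. The functions in (1) are

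$$
\Delta=\Omega-\omega,\qquad \Lambda=E_0\,\ell .
$$

Since $\int_0^{2\pi}e^{S}dy=2\pi$, Fatou's lemma gives $\lambda\le0$. Applied to (2) and (7), it also gives $\langle\Delta^2\rangle\le C$ and $\langle\Lambda\rangle\le C$. Regularity is verified for white noise in a later section.

**Lemma.** Let $\omega$ be regular and let $c,\alpha>0$. Let $\omega_1,\omega_2$ depend on $T$, with $|\omega_i-\omega|\le e^{-cT}$. The following hold in probability as $T\to\infty$.

(a) $\sup_{t\le T}|\varphi_{\omega_i}(t;y)-\varphi_\omega(t;y)|\le e^{-cT/2}$, with probability tending to one.

(b) If $\nu=\pm e^{-\alpha T}$, then $\varphi_{\omega_1}(T;y)-\varphi_{\omega_2}(T;y)=\pm e^{-\alpha T+o(T)}$.

(c) If moreover $\Pr(\ell=\alpha)=0$, then $\pm E_0\,s(\Theta(T))\to\tfrac12E_0\mathbf 1_{\{\ell>\alpha\}}$.

*Proof.* Put $\eta=e^{-cT/2}$. Suppose both solutions in (7) are displaced by at most $\eta$, up to a stopping time not exceeding $T$. The drift part of $R$ then changes by at most $C\eta\int_0^T(1+L)\,dt$. By Doob's inequality, the martingale part changes by $O(\eta\sqrt T)$ in probability. So $R$ changes by $o(1)$, uniformly up to that time.

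Next, $S(t)=\lambda t+o(T)$ uniformly on $[0,T]$. As $\lambda\le0$, we have $S(t)-S(t')\le o(T)$ for $t'\le t\le T$.

(a) Apply (7), with $d(0)=0$, until $|d|$ first reaches $\eta$. Up to then $R=S+o(1)$, so $|d|\le Te^{-cT+o(T)}\ll\eta$. With probability tending to one, the level $\eta$ is therefore not reached before $T$.

(b) By (a), $R=S+o(1)$ for this pair as well. At $t=T$ the integral in (7) is at most $Te^{o(T)}$. Its part over $[T-1,T]$ is at least $e^{-o(T)}$.

(c) Write $\Theta(T)=\Theta^\circ+d$, where $\Theta^\circ=\varphi_{\omega_1}(T;y_1)-\varphi_{\omega_1}(T;y_2)$. By (b), $d=\pm e^{-\alpha T+o(T)}$.

The distances of $\Theta^\circ$ from the two neighbouring multiples of $2\pi$ are given by (7) with zero detuning. By (a), replacing $\omega_1$ with $\omega$ changes them only by factors $1+o(1)$. Hence $\operatorname{dist}(\Theta^\circ,2\pi\mathbb Z)=e^{-\ell T+o(T)}$.

If $\ell>\alpha$, the shift $d$ dominates and $s(\Theta(T))\to\pm\tfrac12$. If $\ell<\alpha$, the shift crosses no jump of $s$, and $s(\Theta(T))-s(\Theta^\circ)\to0$. Finally $E_0[s(\Theta^\circ)\mathbf 1_{\{\ell<\alpha\}}]=0$, because exchanging $y_1$ and $y_2$ reverses $\Theta^\circ$ and preserves $\ell$. ∎

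In words, when two oscillators merge, the faster one starts behind in half of the cases. It has overtaken the other by time $T$ if $|\nu|\gg e^{-\ell T}$.

## Dynamics close to asynchrony

For comparison, we give the standard moment calculation for identical oscillators with white noise, $a=a(\varphi)$, and uniform $f_0$. A change of variables gives $1+4J=E_0e^{-S}$. By Itô's formula, the drift of $e^{-S}$ is $(\sum_jb_j'^2-a')e^{-S}$. Hence $\langle J\rangle$ starts with slope $(8\pi)^{-1}\int\sum_jb_j'^2\,d\varphi$. For the first model in (3) this is the value $\sigma^2/8$ of [4].

For isotropic noise, $\sum_jb_j'^2=2|\lambda|$ is constant. The whole crossover from linear to exponential growth is then

$$
\langle J(t)\rangle=\tfrac14\big(e^{2|\lambda|t}-1\big).\tag{9}
$$

## Nonidentical oscillators

### Saturation level

**Theorem 1.** If $g$-almost every frequency is regular, then $T^{-1}\int_0^TJ\,dt$ converges in probability to the value (1).

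*Proof.* Fix a large $K$ and put $\varepsilon=e^{-KT}$. We divide (6) by $T$ and consider three contributions.

*Pairs with $|\nu|\le\varepsilon$.* Here we use the left-hand side of (5), together with $2g_1g_2f_{\omega_1}f_{\omega_2}\le g_1^2f_{\omega_1}^2+g_2^2f_{\omega_2}^2$. These pairs contribute at most

$$
\frac{4\pi\varepsilon}{T}\int_0^T\!\!\int g^2\Big(\int f_\omega^2\,d\varphi\Big)d\omega\,dt .
$$

We have $\int f_\omega^2d\varphi\le CE_0e^{-S}$. Comparison with an exponential martingale gives $\langle\exp(-S(t)-\int_0^tL)\rangle\le e^{Ct}$. The event $\int_0^TL\le KT/2$ has probability at least $1-C/K$. On this event the contribution has mean at most $C\|g\|^2e^{(C-K/2)T}$, which tends to zero for large $K$.

*Phase advances for $|\nu|>\varepsilon$.* Put $Y(\omega)=X(\omega)/T-\omega$. By symmetry in $\omega_1,\omega_2$, this contribution is

$$
\iint_{|\nu|>\varepsilon}g_1g_2\,d\omega_1d\omega_2+2\pi\int g\,Y\,H_\varepsilon g\,d\omega ,\tag{10}
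$$

where $H_\varepsilon$ is the Hilbert transform truncated at distance $\varepsilon$. The operators $H_\varepsilon$ are uniformly bounded on $L^2$, and $H_\varepsilon g\to Hg$ in $L^2$ [16]. Also $\langle Y^2\rangle\le C$ for $T\ge1$, and $Y\to\Delta$ in mean at each regular frequency. Thus (10) converges in mean to $1+2\pi\int g\Delta Hg\,d\omega$.

*Sawtooth for $|\nu|>\varepsilon$.* Pairs with $|\nu|>1$ contribute $O(1/T)$. For the others, substitute $\nu=\pm e^{-\alpha T}$, so that $|d\nu/\nu|=T\,d\alpha$. They contribute

$$
2\pi\sum_\pm\int_0^Kd\alpha\int g(\omega)\,g(\omega\mp e^{-\alpha T})\,\big[\pm E_0\,s(\Theta(T))\big]\,d\omega .
$$

Translations are continuous in $L^2$, so the shifted $g$ can be replaced by $g(\omega)$. For each $\omega$, part (c) of the Lemma applies to all but countably many $\alpha$. Dominated convergence gives the limit in mean

$$
2\pi\int g^2\int_0^KE_0\mathbf 1_{\{\ell>\alpha\}}\,d\alpha\,d\omega=2\pi\int g^2\,E_0\min(\ell,K)\,d\omega .
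$$

Adding the three parts and letting $K\to\infty$ yields $1+4\overline J=1+2\pi\int g(\Delta Hg+\Lambda g)\,d\omega$. ∎

### Saturation time

Consider a narrow distribution $g(\omega)=\gamma^{-1}G((\omega-\omega_0)/\gamma)$, with a forcing that does not depend on $\gamma$.

**Theorem 2.** Let $\omega_0$ be regular, with merging rate $\ell$. Put $T=\tau\ln(1/\gamma)$ for a fixed $\tau>0$. As $\gamma\to0$,

$$
\frac\gamma T\int_0^TJ\,dt\to\frac\pi2\|G\|^2\,E_0\,(\ell-1/\tau)_+\quad\text{in probability.}
$$

*Proof.* We repeat the preceding argument with an extra factor $\gamma$, taking $K>1/\tau$ and using $\gamma\|g\|^2=\|G\|^2$. Pairs with $|\nu|\le\varepsilon$ are negligible as before.

Since $\int gH_\varepsilon g\,d\omega=0$, we may subtract $Y(\omega_0)$ from $Y$ in (10). The second term of (10), multiplied by $\gamma$, becomes

$$
2\pi\int G(v)\,(H_{\varepsilon/\gamma}G)(v)\,[Y(\omega_0+\gamma v)-Y(\omega_0)]\,dv .
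$$

The bracket has bounded second moment and tends to zero for each $v$ by part (a) of the Lemma. This term therefore vanishes in the limit, as does the first.

In the sawtooth term, pairs with $|\nu|>\gamma$ contribute at most $\pi/T$. The remaining pairs have $1/\tau<\alpha<K$. For them $\nu/\gamma\to0$, and part (c) applies with $\omega=\omega_0$ and $c<1/\tau$. The limit is $2\pi\|G\|^2\int_{1/\tau}^KE_0\mathbf 1_{\{\ell>\alpha\}}d\alpha$. Let $K\to\infty$ and divide by four. ∎

Under complete synchronization $\ell=|\lambda|>0$, and the theorem reads

$$
\int_0^TJ\,dt=J_\infty\big[(T-t_*)_++o(t_*)\big],\qquad J_\infty=\frac{\pi|\lambda|\,\|G\|^2}{2\gamma},\qquad t_*=\frac{\ln(1/\gamma)}{|\lambda|}.\tag{11}
$$

In this integrated sense, saturation sets in abruptly at $t_*$. Extrapolating (9) to the level $1/\gamma$ would give only half this time, because (9) is dominated by rare noise realizations.

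### Stationary state

The proof of Theorem 1 involves ever finer frequency scales. One may therefore ask whether part of $\overline J$ escapes to arbitrarily high harmonics. The next result excludes this for a synchronizing noise.

**Theorem 3.** Let the forcing be stationary and ergodic. Suppose that for $g$-almost every $\omega$ there is a stationary solution $\varphi^*_\omega(t)$ on the circle, depending measurably on $\omega$ and on the past forcing. Suppose it has exponent $\lambda(\omega)<0$ and attracts almost every initial phase. Then the order parameter $J^*$ of the modes $Z_n^*=\int g\,e^{in\varphi^*_\omega}d\omega$ has mean value (1), with $\Lambda=|\lambda|$.

*Proof.* By (7) and the ergodic theorem, these frequencies are regular and the attraction is exponential with rate $|\lambda|$. Let $\theta\in(-\pi,\pi]$ be the difference $\varphi^*_{\omega_1}-\varphi^*_{\omega_2}$.

*Step 1: the faster oscillator is slightly ahead.* Put $\chi=\langle\theta^2\rangle^{1/2}+\Pr(\nu\theta\le0)^{1/2}$. We claim that

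$$
\int g(\omega)g(\omega-\nu)\,\chi(\omega,\omega-\nu)\,d\omega\to0\quad(\nu\to0).
$$

Fix $\alpha>0$, define $T$ by $|\nu|=e^{-\alpha T}$, and evaluate $\theta$ at time $T$. By part (b), the two solutions started from the same $y$ differ by $\operatorname{sgn}(\nu)e^{-\alpha T+o(T)}$. Each is within $e^{-2\alpha T}$ of its stationary solution, except with a probability $\epsilon_T(\omega_i)$. This probability tends to zero wherever $|\lambda|>2\alpha$.

Thus $\chi\le C\sum_i\epsilon_T(\omega_i)^{1/2}+o(1)$. By the Cauchy–Schwarz inequality, the upper limit of the integral is at most $C\|g\|\,\|g\mathbf 1_{\{|\lambda|\le2\alpha\}}\|$. This tends to zero with $\alpha$.

*Step 2: flux identity.* Let $u$ be smooth and periodic. Apply Itô's formula to its primitive, evaluated at the real-valued phase difference. Stationarity gives

$$
\nu\langle u(\theta)\rangle+\langle Mu\rangle=\frac{\Omega(\omega_1)-\Omega(\omega_2)}{2\pi}\int_{-\pi}^{\pi}u\,d\theta,\qquad Mu=u\,\delta a+\tfrac12u'\sum_j(\delta b_j)^2 ,\tag{12}
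$$

where $\delta$ denotes the difference between the values at the two oscillators.

Choose a smooth even probability density $Q$ on $[-1,1]$ with nonnegative Fourier transform, and put $Q_r(\theta)=Q(\theta/r)/r$ for $r\le1$. Then $|MQ_r|\le C(1+L)$. For $|\nu|\le1$, (12) gives $\langle Q_r\rangle\le C/|\nu|$, and hence $\Pr(|\theta|\le\varepsilon)\le C\varepsilon/|\nu|$.

*Step 3: a logarithmic kernel.* Take $u_\varepsilon=\int_\varepsilon^1Q_r\,dr/r$, whose integral is $\ln(1/\varepsilon)$. Explicitly, $u_\varepsilon=w/(2|\theta|)$ with $w=2\int_{|\theta|}^{|\theta|/\varepsilon}Q$. We have $|w-1|+|\theta w'|\le C(|\theta|+\mathbf 1_{\{|\theta|\le\varepsilon\}})$. Taylor expansion therefore gives

$$
Mu_\varepsilon=\tfrac12\operatorname{sgn}(\theta)\Big[a'-\tfrac12\sum_jb_j'^2\Big]_{\varphi^*_{\omega_1}}+O\big((1+L)(|\theta|+\mathbf 1_{\{|\theta|\le\varepsilon\}})\big).
$$

The square bracket has mean $\lambda(\omega_1)$. For $\varepsilon<|\nu|\le1$, (12) and the Cauchy–Schwarz inequality yield

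$$
\langle u_\varepsilon\rangle=\frac{\ln(1/\varepsilon)}{2\pi}\,\frac{\Omega(\omega_1)-\Omega(\omega_2)}{\nu}+\frac{|\lambda(\omega_1)|}{2|\nu|}+\frac{O\big(\chi+\sqrt{\varepsilon/|\nu|}\big)}{|\nu|}.\tag{13}
$$

For $|\nu|>1$ the first term is accurate to $O(1)$. Pairs with $|\nu|\le\varepsilon$ contribute $O(\|g\|^2)$ in total, since $u_\varepsilon\le C/\varepsilon$.

Integrate against $g_1g_2$, divide by $\ln(1/\varepsilon)$, and let $\varepsilon\to0$. By Step 1 the error term disappears. The limit is

$$
\frac1{2\pi}+\int g\,\Delta\,Hg\,d\omega+\int g^2|\lambda|\,d\omega .
$$

On the other hand, $\iint g_1g_2\langle Q_r\rangle=(2\pi)^{-1}\sum_{n\in\mathbb Z}\hat Q(nr)\langle|Z_n^*|^2\rangle$. Since $0\le\hat Q\le1$, this tends to $(1+4\langle J^*\rangle)/2\pi$ as $r\to0$, whether or not that value is finite. The logarithmic average over $r$ has the same limit. ∎

## White noise and examples

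Let $a=a(\varphi)$. Assume that the $b_j$ have no common zero, or that $\omega+a$ is nonzero and has the same sign at all their common zeros. This covers every phase response driven by Stratonovich white noise at $\omega\neq0$, and the Josephson model at every $\omega$. We show that such frequencies are regular. The conclusion is classical for random circle dynamics [17], and we include a short argument.

A stationary density $P$ is smooth by hypoellipticity. It is positive, because a zero would force zero flux, and the zero-flux equation would then give $P\equiv0$. Hence $P$ is unique, and time averages converge from every initial phase. Therefore

$$
\Delta=\int aP\,d\varphi,\qquad\lambda=\int\Big(a'-\tfrac12\sum_jb_j'^2\Big)P\,d\varphi ,\tag{14}
$$

where $P$ is obtained by quadrature from the one-oscillator Fokker–Planck equation.

Let $q>0$ be the stationary density for the reversed Stratonovich drift. Its flux equation says that the coordinate $x=2\pi\int_0^\varphi q$ has constant Itô drift:

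$$
dx=\Omega\,dt+\sum_j\beta_j(x)\,dW_j .
$$

This is the mean-return-time phase of [18]. The difference $D\in(0,2\pi)$ of two solutions is a bounded martingale. It converges, and $\int_0^\infty\sum_j[\beta_j(x+D)-\beta_j(x)]^2dt<\infty$. Since $x$ equidistributes with a positive density, the limit of $D$ is a common period of the $\beta_j$.

If all $\beta_j$ are constant, then $\ell=\lambda=0$. Otherwise $\lambda=-\tfrac12\langle\sum_j\beta_j'^2\rangle<0$, and the periods are the multiples of some $2\pi/k$. By (7), $\ell=|\lambda|$ if $D$ tends to $0$ or $2\pi$, and $\ell=0$ otherwise. This proves regularity.

If $k=1$, then $\Lambda=|\lambda|$, and **(1) and (14) give $\overline J$ by quadratures**. Theorem 3 applies too, with $\varphi^*_\omega$ the pullback limit [17].

A shift by a period is a symmetry of the equation and preserves the zeros of $b_j$ with the signs of their slopes. So $k=1$ whenever some $b_j$ has exactly one zero, or exactly two zeros that are simple. For the Josephson model a symmetry must be a rigid rotation preserving $\sin\varphi$, so again $k=1$.

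*Narrow distributions.* Let $k=1$. The functions (14) are bounded and continuous, and $\int G\,HG\,dv=0$. Hence, as $\gamma\to0$,

$$
\overline J\sim\frac\pi2\,|\lambda(\omega_0)|\int g^2\,d\omega ,\tag{15}
$$

which is the level $J_\infty$ in (11). The $\gamma^{-1}$ law of [4] is thus universal, and the shape of $g$ enters only through $\int g^2$:

| Distribution | Meaning of $\gamma$ | Limit of $\gamma\overline J/\lvert\lambda\rvert$ |
|---|---|---|
| Lorentzian | half-width | $1/4$ |
| Gaussian | standard deviation | $\sqrt\pi/4$ |
| Uniform | half-width | $\pi/4$ |

The near-synchrony estimate in [4] is $|\lambda|/(2\gamma)$, twice the Lorentzian value. The damping term $2\gamma J(1+2J)$ of that paper contributes $4\gamma J$, rather than $2\gamma J$, to $d\ln J/dt$. With this correction the values agree, and they also agree with [7] at zero coupling.

*Weak noise.* Let $\dot\varphi=\omega+\sigma\xi(t)\Gamma(\varphi)$, with Stratonovich white noise and $k=1$. As $\sigma\to0$, the density $P$ tends weakly to the uniform one for every $\omega\ne0$. Dominated convergence in (1) and (14) gives

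$$
\frac{\overline J}{\sigma^2}\to\frac18\int_0^{2\pi}\Gamma'^2\,d\varphi\int g^2\,d\omega
$$

for every $g$, of any width. For $\Gamma=-\sin\varphi$ and Lorentzian $g$, this is the value $\overline J=\sigma^2/(16\gamma)$ found in [4] close to asynchrony.

*Isotropic noise.* Here $x=\varphi$, $\Delta=0$ and $|\lambda|=\tfrac12\sum n^2\sigma_n^2$. The integer $k$ is the greatest common divisor of the harmonics present. For uniform $f_0$ a fraction $1/k$ of all pairs merges, so $\overline J=\pi|\lambda|\,\|g\|^2/(2k)$ exactly, at all widths and noise strengths.

*A check involving both terms.* Take the noise-free junction $\dot\varphi=\omega-\sin\varphi$, with Lorentzian $g$ centred at zero. For $|\omega|<1$ we have $\Omega=0$ and $\Lambda=\sqrt{1-\omega^2}$. For $|\omega|>1$ we have $\Omega=\operatorname{sgn}(\omega)\sqrt{\omega^2-1}$ and $\Lambda=0$. Using $2\pi gHg=-g'$, formula (1) gives

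$$
1+4\overline J=\int g\,\Omega'\,d\omega+2\pi\int g^2\Lambda\,d\omega=\frac{\gamma}{\sqrt{1+\gamma^2}}+\frac{1}{\gamma\sqrt{1+\gamma^2}}=\frac{\sqrt{1+\gamma^2}}{\gamma}.
$$

The OA fixed point $\rho=\sqrt{1+\gamma^2}-\gamma$ gives the same value for $(1+\rho^2)/(1-\rho^2)$.

## Discussion

We have expressed the mean synchrony of a heterogeneous population through rates defined for oscillators of a single frequency. The essential step is the balance law (6), which uses only the ordering of phases on the circle. Overtakings caused by unequal mean frequencies produce the Hilbert-transform term in (1). The single extra overtaking that can occur when two nearly identical oscillators merge produces the Lyapunov term. The same count fixes the saturation time (11).

For uncoupled oscillators under white noise, the results need only the nondegeneracy condition stated above. For coloured noise, existence of the limits (8) is a hypothesis, which holds in particular under the assumptions of Theorem 3. With mean-field coupling the rates depend on the collective state, so (1) is then an exact relation between observables rather than a closed solution.

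The theory concerns the thermodynamic limit and does not include independent noise in each oscillator. Away from the OA manifold it determines the sum of the squared modes, and bounds an individual mode only through $|Z_n|^2\le2J$.
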